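\documentclass[preprint,aps,showpacs]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Electron-positron annihilation into magnetic monopoles of any spin:
the all-order selection rules and the nonvanishing one-photon amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the C and P selection rules for the complete amplitude of $e^+e^-$
annihilation into a pair of Dirac monopoles of spin $j$, with any number of
exchanged photons. For beams of opposite helicities, spinless pairs cannot be
produced at $90^\circ$, and for every spin the amplitude is orthogonal to the
Drell-Yan amplitude used in searches. The one-photon channel contains exactly
$2j$ partial waves. We calculate the leading singularity of its form factors at
zero momentum transfer, without a string and without expanding in the magnetic
charge. Given the usual analyticity of form factors, it follows that the known
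vanishing of the one-photon amplitude fails beyond the lowest order for every
monopole that has a static multipole moment besides its charge.
\end{abstract}
\pacs{14.80.Hv}
\maketitle

1. Collider searches for the Dirac monopole \cite{D} need a production
amplitude, both to estimate their acceptance and to turn a null result into a
mass limit (see the reviews \cite{rev}). For annihilation, the usual choice is
the Drell-Yan amplitude of an ordinary pair, with the electric charge $e$
replaced by the magnetic charge $g$ \cite{B,A}. Perturbation theory cannot
justify this choice, for two reasons. The product $eg=2\pi N$ is fixed by an
integer $N$, so the exchange of many photons between the electron and the
monopole is not suppressed. In addition, the individual orders depend on the
direction of the Dirac string.

The lowest order has been studied several times. Deans \cite{d} discarded the
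string-dependent terms of the squared amplitude and obtained a nonzero rate.
Ignatiev and Joshi \cite{IJ} averaged the amplitude over the string direction
and obtained zero. They also showed from C and P that one photon cannot create
spinless monopoles, and can create spin 1/2 monopoles only in the $^1P_1$ state.
Terning and Verhaaren \cite{TV} tabulated the quantum numbers of the pair for
these two spins. They found that the lowest-order amplitude vanishes for spin 1/2
as well, and concluded that a single photon does not produce monopole pairs.

This leaves two questions. What remains of the selection rules when any number
of photons is exchanged? And is the one-photon amplitude exactly zero, or zero
only in the lowest order?

We treat both questions for arbitrary monopole spin $j$. First we find the
selection rules for the complete amplitude. They exclude both the Drell-Yan
amplitude and the prescription of Ref.~\cite{d}, and they leave $2j$ waves in the
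one-photon channel. We then calculate the leading nonanalytic term of each of the
$2j$ form factors and show that these waves are in general present. In
particular, the $^1P_1$ amplitude is nonzero for a spin 1/2 monopole with an
electric dipole moment. The closest earlier result is that of Kobayashi \cite{K},
who found a nonzero dipole moment of the electric charge density for the
classical monopole of ${\cal N}=2$ gauge theory. That calculation uses the core of
a particular soliton and does not concern production. Ours requires no knowledge
of the core.

2. We use Heaviside units and denote the electron and monopole masses by $m_e$
and $M$. The selection rules rest on the same two assumptions as in
Ref.~\cite{IJ}.

(a) When $eg=2\pi N$, physical amplitudes are independent of the string and
Poincar\'e invariant \cite{BNZ}. Neither our initial nor our final state contains
both kinds of charge, so the additional rotation phases of charge-pole states
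\cite{Z} do not arise.

(b) The theory conserves C, P and T, where P and T reverse the magnetic charge
\cite{RW}, and the monopole has no degeneracy other than spin. This excludes a
CP-violating vacuum angle, which would give the monopole an electric charge
\cite{W}.

Let $a^\dagger({\bf p},m)$ and $b^\dagger({\bf p},m)$ create a particle and an
antiparticle of spin $j$, with projection $m$ on a fixed $z$ axis. Let $\Pi$ be
the space inversion that preserves their charge. By (b), $\Pi=P$ for electrons
and $\Pi=CP$ for monopoles. The transformation laws are \cite{RW,QTF}
\begin{equation}
\begin{aligned}
C:&\quad a^\dagger({\bf p},m)\to\xi\, b^\dagger({\bf p},m),&
b^\dagger({\bf p},m)&\to\xi^* a^\dagger({\bf p},m),\\
\Pi:&\quad a^\dagger({\bf p},m)\to\eta\, a^\dagger(-{\bf p},m),&
b^\dagger({\bf p},m)&\to(-1)^{2j}\eta^* b^\dagger(-{\bf p},m).
\end{aligned}
\label{laws}
\end{equation}
The phases $\xi$ and $\eta$ cancel for the pair
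$|{\bf p},m_1,m_2\rangle=a^\dagger({\bf p},m_1)b^\dagger(-{\bf p},m_2)|0\rangle$.
Interchanging the two creation operators gives a factor $(-1)^{2j}$, so that
\begin{equation}
\Pi|{\bf p},m_1,m_2\rangle=(-1)^{2j}|-{\bf p},m_1,m_2\rangle,\qquad
C\Pi|{\bf p},m_1,m_2\rangle=|{\bf p},m_2,m_1\rangle .
\label{pair}
\end{equation}
Here $C\Pi$ means $CP$ for electrons and $P$ for monopoles.

To remove infrared divergences, each pair is understood to carry the coherent
cloud of soft photons generated by its classical current \cite{KF}, with a cutoff
on photon energies in the centre-of-mass frame. Classical fields transform
covariantly under rotations, C and P. Hence Eq.~(\ref{pair}) holds for the
dressed states too.

3. Let $A^{\sigma_1\sigma_2}_{m_1m_2}({\bf p},{\bf k})$ be the complete amplitude
for an $e^-e^+$ pair $|{\bf k},\sigma_1,\sigma_2\rangle$ to become a monopole pair
$|{\bf p},m_1,m_2\rangle$. Applying Eq.~(\ref{pair}) to both states, we obtain from
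CP and from P, respectively,
\begin{align}
A^{\sigma_1\sigma_2}_{m_1m_2}({\bf p},{\bf k})
&=(-1)^{2j}A^{\sigma_2\sigma_1}_{m_1m_2}(-{\bf p},{\bf k}),\label{cp}\\
A^{\sigma_1\sigma_2}_{m_1m_2}({\bf p},{\bf k})
&=-A^{\sigma_1\sigma_2}_{m_2m_1}({\bf p},-{\bf k}).\label{p}
\end{align}
Thus reversing the momentum of either pair is equivalent to exchanging the spins
of the other.

Denote the orbital momentum and total spin by $L_e,S_e$ for the electrons and by
$L,S$ for the monopoles. Momentum reversal gives $(-1)^L$ and spin exchange gives
$(-1)^{2j-S}$, with the analogous factors for the electrons. Therefore
\begin{equation}
L+S_e+2j\ \text{ is odd},\qquad S+L_e+2j\ \text{ is odd}.
\label{rule}
\end{equation}
Conversely, take two waves with the same energy and total angular momentum $J$
which satisfy Eq.~(\ref{rule}). They have equal C and equal P. If $X$ is a real
symmetric matrix connecting them, then $e^{iX}$ is unitary and respects rotations,
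C, P and T. So {\em Eq.~(\ref{rule}) holds for any spin and any number of
exchanged photons, and these symmetries forbid no other transition at fixed $J$}.

The CP relation has a direct consequence for the angular distribution. To see
that radiation does not spoil it, we adapt the reflection argument of A.~Bohr
\cite{Bohr}. Take the $z$ axis along ${\bf k}$, let $\theta$ be the polar angle of
${\bf p}$, and define
\begin{equation}
\Sigma=CP\,e^{-i\pi J_z}.
\end{equation}
Beams of opposite helicities have $\sigma_1=\sigma_2$. Hence they have $CP=1$,
$J_z=\pm1$ and $\Sigma=-1$. By Eq.~(\ref{laws}), $\Sigma$ acts on the monopole and
the antimonopole by reversing the $z$ components of their momenta and multiplying
the state by $(-1)^{2j+m_1+m_2}$.

Let both momenta be perpendicular to the beam, and allow any number of final
photons. At fixed monopole momenta and spins, the amplitude is a vector $\Phi$ in
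the space of photon states. Conservation of $\Sigma$ gives
\begin{equation}
\Sigma\Phi=-(-1)^{2j+m_1+m_2}\Phi .
\end{equation}
Choose the photon modes to be even or odd under $\Sigma$. If $2j+m_1+m_2$ is even,
every component of $\Phi$ contains an odd number of photons in odd modes. But in
this configuration the classical currents of both pairs are invariant under
$\Sigma$, so the soft clouds occupy even modes only. We conclude that {\em for
beams of opposite helicities, the amplitude at $\theta=90^\circ$ vanishes unless
$2j+m_1+m_2$ is odd, and the classical soft radiation does not fill this zero,
however large $g$ is}.

Spinless pairs are therefore absent at $90^\circ$, while spin 1/2 monopoles emerge
there with exactly opposite spin projections on the beam. The restriction on the
beams is needed even at high energy, because a monopole can flip the helicity of
a massless electron \cite{KYG}.

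For $j=0$ the whole amplitude is easily written down. For a triplet $e^+e^-$ state
with polarization vector ${\bf e}$, rotational invariance gives
\[
A={\bf e}\cdot\big(v_1\hat{\bf k}+v_2\hat{\bf p}
+v_3\,\hat{\bf k}\times\hat{\bf p}\big).
\]
By Eq.~(\ref{cp}), $v_1$ is even in $\cos\theta$, while $v_2$ and $v_3$ are odd.
Equation (\ref{p}) imposes the same conditions on $v_1$ and $v_2$, but makes $v_3$
even. Hence $v_3=0$. Both equations make the singlet amplitude odd. Thus
\begin{equation}
A_{\rm triplet}=f_1\,{\bf e}\cdot\hat{\bf k}
+f_2\cos\theta\;{\bf e}\cdot\hat{\bf p},\qquad
A_{\rm singlet}=f_3\cos\theta ,
\label{scalar}
\end{equation}
where the $f_i$ depend on the squared energy $s$ and on $\cos^2\theta$. For opposite
helicities the distribution is proportional to $|f_2|^2\sin^2\theta\cos^2\theta$.
It vanishes where the Drell-Yan distribution $\sin^2\theta$ has its maximum.

This disagreement extends to all spins. A Drell-Yan amplitude $A_{DY}$, built from
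any parity-conserving vertex of an ordinary charged particle, takes an $e^+e^-$
triplet to a pair with $\Pi=-1$. By Eq.~(\ref{cp}), the true amplitude takes it to a
pair with $\Pi=+1$. Hence, for each triplet state,
\begin{equation}
\sum_{m_1,m_2}\int d\Omega\;A_{DY}^*\,A=0 .
\end{equation}
{\em In a CP-invariant theory the Drell-Yan amplitude is orthogonal to the true
one.} A velocity-dependent charge or an anomalous moment \cite{B} does not change
this, nor does a resummed coupling. (The resummation of Ref.~\cite{A} uses a model
that does not satisfy (b).)

The rate of Ref.~\cite{d} is also excluded. In the centre-of-mass frame it is
proportional to $|{\bf J}_e\times{\bf K}|^2$, where ${\bf J}_e$ and ${\bf K}$ are the
Dirac currents of the electron and monopole pairs. For $m_1=m_2=1/2$ the vector
${\bf K}$ is nonzero, and it cannot be parallel to both of the currents
${\bf J}_e\propto(1,\pm i,0)$. At $90^\circ$ this rate therefore populates a
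forbidden state.

4. We turn to the one-photon channel. It can be defined without perturbation
theory through the electric current ${\cal J}^\mu=\partial_\nu F^{\nu\mu}$, which is
a local, gauge-invariant operator:
\begin{equation}
A_\gamma=\frac{e}{s}\,\bar v\gamma_\mu u\;\Gamma^\mu,\qquad
\Gamma^\mu=\langle{\bf p},m_1,m_2|{\cal J}^\mu(0)|0\rangle .
\label{one}
\end{equation}
The vertex $\Gamma^\mu$ includes all orders in $e$ and $g$.

For ordinary monopoles $A_\gamma$ is only a part of $A$, but there is a setting in
which it is the whole amplitude. Let the monopoles, and the charged fermions that
make up ${\cal J}^\mu$, belong to an unbroken hidden $U(1)$ which mixes kinetically
with our photon \cite{H}. After integration by parts, the mixing term couples our
photon to $\varepsilon{\cal J}^\mu$. To lowest order in $\varepsilon$ and in the
visible charge, the production amplitude is then $\varepsilon A_\gamma$, for any
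strength of the hidden couplings.

The current creates $1^{--}$ states, for which $S_e=1$ and $L_e$ is even. By
Eq.~(\ref{rule}), $S+2j$ and $L-S$ are both odd. Together with $J=1$ this gives
\begin{equation}
S=2j-1,\ 2j-3,\ \ldots\ \ge0,\qquad L=S\pm1\ge0 .
\label{waves}
\end{equation}
Each $S>0$ contributes two waves and $S=0$ contributes one. So {\em the one-photon
channel contains exactly $2j$ waves}. For $j=0$ and $j=1/2$ we recover the rules of
Ref.~\cite{IJ}. For $j=1$ the waves are $^3S_1$ and $^3D_1$, and for $j=3/2$ they are
$^1P_1$, $^5P_1$ and $^5F_1$.

The prohibition for $j=0$ relies on the Dirac vertex in Eq.~(\ref{one}). A spinless
P-wave pair is a $1^{+-}$ state, and so is the $^1P_1$ state of $e^+e^-$ \cite{TV}. A
Pauli moment $\mu$ connects the two through the magnetic field. Indeed, at zero
total momentum $-\partial_t{\bf B}$ equals the magnetic current, whose matrix element
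is $2gF(s){\bf p}$ with $F(0)=1$. The electron bilinear that couples to ${\bf B}$ is
proportional to ${\bf k}$ in the singlet state. This gives a string-free amplitude
proportional to $\mu gF(s)\,{\bf k}\cdot{\bf p}/\sqrt s$, which is of the type $f_3$
in Eq.~(\ref{scalar}).

5. To decide whether the waves (\ref{waves}) are really present, we first study
the same vertex at small spacelike momentum transfer $t=-{\bf q}^2$. Take the matrix
element of ${\cal J}^\mu$ between one-monopole states in the Breit frame. Its Fourier
transform defines static densities $\rho({\bf x})$ and $\vec{\cal J}({\bf x})$, which
are matrices in spin space. They can be expanded in charge, magnetic and anapole
multipoles \cite{DT} of ranks $\ell\le2j$.

Let $\hat{\bf j}$ be the spin operator, and let $T_\ell({\bf x})$ be the harmonic
part of the polynomial $(\hat{\bf j}\cdot{\bf x})^\ell$. Both CP and CT take the
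monopole into itself. CP makes $\rho$ odd and $\vec{\cal J}$ even in ${\bf x}$. CT makes
$\rho$ odd and $\vec{\cal J}$ even in the spin. The anapoles are thereby excluded,
and there remains
\begin{equation}
\rho=\sum_{\ell\ {\rm odd}}T_\ell(-\nabla)h_\ell(r),\qquad
\vec{\cal J}=\sum_{\ell\ {\rm even},\ \ell>0}
{\bf x}\times\nabla\,T_\ell(-\nabla)h_\ell(r).
\label{mult}
\end{equation}
There are thus $2j$ form factors, in agreement with Eq.~(\ref{waves}):
\begin{equation}
G_\ell(t)=\int d^3x\,e^{-i{\bf q}\cdot{\bf x}}h_\ell(r),\qquad \ell=1,\ldots,2j .
\end{equation}

For $|{\bf q}|\ll m_e$ the electron can be integrated out. The remaining theory
contains photons and only one kind of charge. It is therefore local in terms of the
dual potential and has no string. The current ${\cal J}^\mu$ cannot create one real
photon, whose field obeys $\partial_\nu F^{\nu\mu}=0$. By C invariance it cannot create
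two. The leading singularity at $t=0$ therefore comes from three photons, for which
\begin{equation}
\rho=-\nabla\cdot\frac{\partial{\cal L}_4}{\partial{\bf E}},\qquad
\vec{\cal J}=\nabla\times\frac{\partial{\cal L}_4}{\partial{\bf B}}
+\partial_t\frac{\partial{\cal L}_4}{\partial{\bf E}},
\label{cur}
\end{equation}
where \cite{HE}
\begin{equation}
{\cal L}_4=a({\bf E}^2-{\bf B}^2)^2+b({\bf E}\cdot{\bf B})^2,\qquad
a=\frac{2\alpha^2}{45m_e^4},\quad b=7a .
\label{eh}
\end{equation}
These values assume that the electron loop dominates, as it does for small $\alpha$
and a sufficiently heavy monopole. Corrections to them are harmless, since our
conclusion will need only $a>0$ and $b>8a/5$.

We must now attach the three photons to the monopole without expanding in $g$. We
expand in momenta instead. Assign to each vertex on the monopole line its spin rank
$k$ and its order $\delta$, the number of powers of momentum relative to the coupling
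of a static charge.

A static vertex with one field strength and $\delta-1$ derivatives has $k\le\delta$.
Equality requires the symmetric traceless combination of spatial indices, which is
the multipole coupling. Every additional field strength adds two to $\delta$ and at
most one to $k$. Velocity-dependent vertices are generated by Lorentz invariance. They
carry factors ${\bf p}/M$, which raise $\delta$ without raising $k$, or Thomas factors
$(\hat{\bf j}\times{\bf p})\cdot\nabla/M^2$, which raise $\delta$ by two and $k$ by at most
one. Hence all vertices other than the static multipoles have $k<\delta$.

It follows that the rank-$\ell$ part of a graph has total order at least $\ell$, and
that at order $\ell$ only static multipoles occur. In this part the spin matrices may
be treated as commuting, because a commutator lowers the rank. The sum over the
orderings of the vertices then turns the monopole line into a classical static
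source. Photons with both ends on this source only renormalize it. Further photon
self-interactions and derivative corrections to Eq.~(\ref{cur}) cost additional powers
of momentum. Contact terms in the current give polynomials in $t$.

Thus, to all orders in $g$, the leading tail of each $h_\ell$ is found by inserting the
classical multipole field into Eq.~(\ref{cur}). The same relation between loops and
classical fields underlies the Wichmann-Kroll tail of a nucleus and other long-range
effects \cite{WK}. The field is
\begin{equation}
{\bf E}=-\nabla\!\sum_{\ell\ {\rm odd}}\phi_\ell,\qquad
{\bf B}=-\nabla\!\sum_{\ell\ {\rm even}}\phi_\ell,\qquad
\phi_\ell=\frac{Q_\ell\,T_\ell({\bf x})}{4\pi r^{2\ell+1}},
\end{equation}
where the division into odd and even ranks follows from CP. The $Q_\ell$ are the
physical static moments. In particular, $Q_0=g$, and $Q_1\hat{\bf j}$ is the electric
dipole moment. The Dirac equation would give $|Q_1|=|g|/M$, but we need not assume
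this value.

The leading rank-$\ell$ term comes from three multipoles whose ranks add up to $\ell$.
The moment $Q_\ell$ can therefore appear only together with two factors of the Coulomb
field ${\bf B}_0=g{\bf x}/4\pi r^3$. All other terms contain only lower moments.

For odd $\ell$, put ${\bf E}=-\nabla\phi_\ell$, so that $E_r=(\ell+1)\phi_\ell/r$. The
relevant part of $\partial{\cal L}_4/\partial{\bf E}$ is
$-4aB_0^2{\bf E}+2b({\bf E}\cdot{\bf B}_0){\bf B}_0$. Both fields are divergence-free,
with $B_0\propto r^{-2}$ and $E_r\propto r^{-\ell-2}$. Hence
\begin{equation}
\nabla\cdot(B_0^2{\bf E})=-\frac{4B_0^2E_r}{r},\qquad
\nabla\cdot[({\bf E}\cdot{\bf B}_0){\bf B}_0]=-\frac{(\ell+4)B_0^2E_r}{r}.
\end{equation}
For even $\ell$, put ${\bf B}'=-\nabla\phi_\ell$. The relevant part of
$\partial{\cal L}_4/\partial{\bf B}$ is
$4a[B_0^2{\bf B}'+2({\bf B}_0\cdot{\bf B}'){\bf B}_0]$, and
\begin{equation}
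\begin{aligned}
\nabla\times(B_0^2{\bf B}')&=\frac{4B_0^2}{r^2}\,{\bf x}\times\nabla\phi_\ell,\\
\nabla\times[({\bf B}_0\cdot{\bf B}'){\bf B}_0]
&=-\frac{(\ell+1)B_0^2}{r^2}\,{\bf x}\times\nabla\phi_\ell .
\end{aligned}
\end{equation}
The two cases give $\rho=\kappa_\ell B_0^2\phi_\ell/r^2$ and
$\vec{\cal J}={\bf x}\times\nabla(\kappa_\ell B_0^2\phi_\ell/r^2)$, respectively, with
\begin{equation}
\kappa_\ell=\begin{cases}
(\ell+1)\,[\,2(\ell+4)b-16a\,], & \ell\ \text{odd},\\
-8(\ell-1)\,a, & \ell\ \text{even}.
\end{cases}
\label{kappa}
\end{equation}
None of these numbers vanishes when $a>0$ and $b>8a/5$. As a check, the second
expression would vanish at $\ell=1$. This is required, since a magnetic dipole term
merely displaces the pole.

Comparing with Eq.~(\ref{mult}) and using
$T_\ell(-\nabla)r^{-7}=\frac{1}{15}(2\ell+5)!!\,T_\ell({\bf x})\,r^{-2\ell-7}$, we find at
large $r$
\begin{equation}
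h_\ell(r)\simeq\frac{15\,(\kappa_\ell\,g^2Q_\ell+R_\ell)}{(4\pi)^3(2\ell+5)!!}\,
\frac{1}{r^7}.
\end{equation}
Here $R_\ell$ is a cubic polynomial in $Q_0,\ldots,Q_{\ell-1}$. Each of its terms
contains at least two moments of positive rank, so $R_1=0$. The corrections are smaller
by at least one power of $r$, up to logarithms.

In the Fourier integral $4\pi\int dr\,r^{-5}\sin(qr)/qr$, the term $(qr)^4/120$ of
$\sin(qr)/qr$ produces the singularity $-(\pi/60)\,q^4\ln q^2$. Therefore, as $t\to0^-$,
\begin{equation}
G_\ell(t)=P_\ell(t)+w_\ell\,t^2\ln\frac{-t}{m_e^2}+o(t^2),\qquad
w_\ell=-\frac{\kappa_\ell\,g^2Q_\ell+R_\ell}{256\pi^2\,(2\ell+5)!!},
\label{log}
\end{equation}
where $P_\ell$ is a polynomial that depends on the structure at short distances. For the
dipole, $\kappa_1=108a$ and $\alpha g^2=\pi N^2$, so that
\begin{equation}
w_1=-\frac{\alpha N^2}{5600\,\pi}\,\frac{Q_1}{m_e^4}.
\label{w1}
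\end{equation}
Thus {\em the leading singularity of every one-photon form factor is fixed by the
static moments of the monopole, and no short-distance contribution can cancel it}.

6. To pass to production we need one further assumption.

(c) The vertex has the usual analytic structure. After the universal infrared factor
is removed, its invariant form factors are analytic in the upper half of the $t$ plane.
Their boundary values describe scattering for $t<0$ and pair creation for $t=s>4M^2$.

The known obstruction to crossing \cite{Z} concerns amplitudes with both electric and
magnetic external particles. Here the operator is local and neutral, and the external
particles carry one kind of charge. A duality rotation turns the matrix element into an
ordinary vertex function of a charged particle. For weakly coupled monopoles, (c) is
the standard property of the Feynman integrals of their effective theory. At strong
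coupling we assume it.

The waves (\ref{waves}) and the $G_\ell$ are two complete sets of $2j$ components of the
same covariant vertex. The amplitude of any one wave is therefore the boundary value of
\begin{equation}
W(t)=\sum_{\ell=1}^{2j}c_\ell(t)\,G_\ell(t).
\end{equation}
The kinematic coefficients $c_\ell$ are algebraic functions built from $\sqrt t$ and
$\sqrt{t-4M^2}$, and the matrix which they form for the $2j$ waves is invertible at
generic $t$. If $W$ vanishes on an interval of energies, the Schwarz reflection
principle makes it vanish identically.

Suppose first that all the waves vanish on some interval. Then every $G_\ell$ is
identically zero, and so is every $w_\ell$. But if $Q_\ell$ is the lowest nonzero moment
of positive rank, then $R_\ell=0$, and Eqs.~(\ref{kappa}) and (\ref{log}) give
$w_\ell\ne0$. Hence the monopole can have no such moment.

Suppose next that one given wave vanishes on an interval. Multiply $W$ by a power of
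$-t$, chosen so that the $c_\ell(0)$ are finite and not all zero. By Eq.~(\ref{log}),
\begin{equation}
W(t)=\big(\text{power series in }\sqrt{-t}\,\big)
+t^2\ln\frac{-t}{m_e^2}\sum_\ell c_\ell(0)\,w_\ell+o(t^2).
\end{equation}
A power series cannot cancel the logarithm, so $\sum_\ell c_\ell(0)w_\ell=0$. Let $n$ be
the largest index with $c_n(0)\ne0$. The moment $Q_n$ enters this sum only through
$w_n$, linearly and with a nonzero coefficient. The wave can therefore be absent only if
$Q_n$ takes one particular value, determined by the lower moments.

We have obtained the following result under (a)--(c). {\em If the monopole has any
static multipole moment besides its charge, the one-photon production amplitude does not
vanish on any interval of energies above threshold. Apart from such exceptional values
of the moments, the same is true of each of the $2j$ allowed waves.} For $j=1/2$ the
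vertex is proportional to $G_1(s)\,\bar u\sigma^{\mu\nu}\gamma_5q_\nu v$. The $^1P_1$ state
is therefore produced whenever the electric dipole moment is nonzero.

This does not contradict the lowest-order calculations of Refs.~\cite{IJ,TV}. The term
(\ref{w1}) comes from an electron loop joined to the monopole by three photons, which
those calculations do not include. It shows that their zero is exact for spin 0 but
does not persist for a spinning monopole with a multipole moment.

7. In summary, C and P impose the two conditions (\ref{rule}) on the complete amplitude
of $e^+e^-$ annihilation into monopoles of any spin. CP alone gives an exact zero at
$90^\circ$ for beams of opposite helicities, and makes the amplitude orthogonal to the
Drell-Yan form. The one-photon channel has $2j$ waves, whose form factors have the
string-independent singularities (\ref{log}). With the usual analyticity, all these
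waves are present for generic static moments.

We have not calculated the size of the cross section, which depends on the structure of
the monopole at short distances. Nor have we excluded a cancellation, for ordinary
monopoles, between $A_\gamma$ and multiphoton exchange in the same wave. For hidden
monopoles produced through weak kinetic mixing no such cancellation is possible, and
the result applies to the full leading amplitude.

\begin{thebibliography}{99}
\bibitem{D} P.A.M.~Dirac, Proc. Roy. Soc. A {\bf 133}, 60 (1931).
\bibitem{rev} K.A.~Milton, Rep. Prog. Phys. {\bf 69}, 1637 (2006);
V.A.~Mitsou, arXiv:2605.02869.
\bibitem{B} S.~Baines, N.E.~Mavromatos, V.A.~Mitsou, J.L.~Pinfold and A.~Santra,
Eur. Phys. J. C {\bf 78}, 966 (2018).
\bibitem{A} J.~Alexandre, N.E.~Mavromatos, V.A.~Mitsou and E.~Musumeci,
arXiv:2603.24200.
\bibitem{d} W.~Deans, Nucl. Phys. B {\bf 197}, 307 (1982). We use the squared
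amplitude as quoted in Ref.~\cite{IJ}.
\bibitem{IJ} A.Yu.~Ignatiev and G.C.~Joshi, arXiv:hep-ph/9705349;
arXiv:hep-ph/9710553.
\bibitem{TV} J.~Terning and C.B.~Verhaaren, arXiv:2010.02232.
\bibitem{K} M.~Kobayashi, arXiv:hep-th/0612266.
\bibitem{BNZ} R.A.~Brandt, F.~Neri and D.~Zwanziger, Phys. Rev. D {\bf 19}, 1153
(1979).
\bibitem{Z} D.~Zwanziger, Phys. Rev. D {\bf 6}, 458 (1972);
C.~Cs\'aki, S.~Hong, Y.~Shirman, O.~Telem, J.~Terning and M.~Waterbury,
JHEP {\bf 08} (2021) 029.
\bibitem{RW} N.F.~Ramsey, Phys. Rev. {\bf 109}, 225 (1958);
S.~Weinberg, Phys. Rev. {\bf 138}, B988 (1965).
\bibitem{W} E.~Witten, Phys. Lett. B {\bf 86}, 283 (1979).
\bibitem{QTF} S.~Weinberg, {\em The Quantum Theory of Fields}, Vol.~I
(Cambridge University Press, 1995), Sec.~5.7.
\bibitem{KF} V.~Chung, Phys. Rev. {\bf 140}, B1110 (1965);
P.P.~Kulish and L.D.~Faddeev, Theor. Math. Phys. {\bf 4}, 745 (1970).
\bibitem{Bohr} A.~Bohr, Nucl. Phys. {\bf 10}, 486 (1959).
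\bibitem{KYG} Y.~Kazama, C.N.~Yang and A.S.~Goldhaber, Phys. Rev. D {\bf 15}, 2287
(1977).
\bibitem{H} B.~Holdom, Phys. Lett. B {\bf 166}, 196 (1986).
\bibitem{DT} V.M.~Dubovik and V.V.~Tugushev, Phys. Rep. {\bf 187}, 145 (1990).
\bibitem{HE} W.~Heisenberg and H.~Euler, Z. Phys. {\bf 98}, 714 (1936).
\bibitem{WK} E.H.~Wichmann and N.M.~Kroll, Phys. Rev. {\bf 101}, 843 (1956);
B.R.~Holstein and J.F.~Donoghue, Phys. Rev. Lett. {\bf 93}, 201602 (2004).
\end{thebibliography}
\end{document}
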